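\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\fR}{\mathfrak R}
\newcommand{\bu}{\mathbf u}
\newcommand{\bff}{\mathbf f}
\newcommand{\bh}{\mathbf h}
\newcommand{\bd}{\boldsymbol\delta}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A Short Construction of Blow-up Solutions\\ for Toda Systems on Symmetric Surfaces}
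\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hu and Zhu on blow-up solutions of Toda
systems with Neumann boundary conditions on $k$-symmetric surfaces. The unknowns
are the rescaled densities of the bubbles, and the concentration scales are
explicit functions of these unknowns. The system then becomes a compact fixed
point problem that extends continuously to $\eps=0$, and Schauder's theorem
solves it. No $\eps$-dependent linear operator is inverted, and no rate of
convergence is needed. The proof applies to every Cartan matrix and under a
weaker symmetry condition.
\end{abstract}

\section{Introduction}\label{sec:1}

Let $(\Sigma,g)$ be a compact connected Riemann surface of area $1$, whose
boundary is smooth or empty. For $N\ge2$, smooth positive functions
$V_1,\dots,V_N$ and positive parameters $\rho_1,\dots,\rho_N$, we study the Toda
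system
\begin{equation}\label{eq:toda}
\begin{cases}
\displaystyle-\Delta_gu_i=\sum_{l=1}^Na_{il}\,\rho_l
\Big(\frac{V_le^{u_l}}{\int_\Sigma V_le^{u_l}\,dv_g}-1\Big)
&\text{in }\Sigma\setminus\partial\Sigma,\\
\partial_{\nu_g}u_i=0&\text{on }\partial\Sigma,
\end{cases}
\qquad i=1,\dots,N,
\end{equation}
normalized by $\int_\Sigma u_i\,dv_g=0$. The main examples of $(a_{il})$ are the
Cartan matrices $\mathbf A_N$, $\mathbf B_N$, $\mathbf C_N$ and $\mathbf G_2$.
These are tridiagonal with $a_{ii}=2$, and the entries next to the diagonal equal
$-1$, except that
\[
a_{N-1,N}=-2\ \text{ for }\mathbf B_N,\qquad
a_{N,N-1}=-2\ \text{ for }\mathbf C_N,\qquad
a_{21}=-3\ \text{ for }\mathbf G_2 .
\]

A family of solutions \emph{blows up} at $x$ if
$\max_i\big(u_i-\log\int_\Sigma V_ie^{u_i}dv_g\big)$ tends to $+\infty$ along
points converging to $x$. For the $SU(3)$ system, whose matrix is $\mathbf A_2$,
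Jost, Lin and Wang \cite{JLW} found five possible pairs of local masses at an
interior blow-up point. Two of them, $(4\pi,8\pi)$ and $(8\pi,4\pi)$, are called
asymmetric.

We recall the work on the existence of such solutions. In symmetric planar
domains they were constructed by Ao and Wang \cite{AW}, by Musso, Pistoia and Wei
\cite{MPW}, and by D'Aprile, Pistoia and Ruiz \cite{DPR}. The solutions of
\cite{MPW} are towers of singular Liouville bubbles, modeled on those of Grossi
and Pistoia \cite{GP} for the sinh-Poisson equation. Battaglia and Pistoia
\cite{BaP} treated more general singular Liouville systems. For constant
coefficients in the plane, Nie \cite{Nie1,Nie2} studied explicit radial families
whose masses correspond to the elements of the Weyl group. Asymmetric blow-up
also enters the recent degree formula for the $SU(3)$ system on closed surfaces
\cite{LLWYZ}. The result that concerns us is due to Hu and Zhu \cite{HZ}, who
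constructed towers for \eqref{eq:toda} at several points of a symmetric surface.

To state it, define recursively
\begin{equation}\label{eq:alpha}
\alpha_i=2-\sum_{l<i}a_{il}\alpha_l,\qquad i=1,\dots,N.
\end{equation}
For the matrices above, $\alpha_i=2i$ when $i<N$, while $\alpha_N$ is $2N$ for
$\mathbf A_N$ and $\mathbf B_N$, $4N-2$ for $\mathbf C_N$, and $8$ for
$\mathbf G_2$. Let $\fR_k$ be the rotation of $\R^3$ through $2\pi/k$ about the
vertical axis.

\begin{definition}
The surface $(\Sigma,g)$ is \emph{$k$-symmetric} if it is embedded in $\R^3$ so
that $\fR_k$ restricts to an isometry of $(\Sigma,g)$. The set of fixed points of
$\fR_k$ in $\Sigma$ is denoted by $\Sigma_0$. A function $V$ is
\emph{$\fR_k$-invariant} if $V\circ\fR_k=V$.
\end{definition}

The purpose of this paper is to give a short proof of the main theorem of
\cite{HZ}.

\begin{theorem}[Hu--Zhu]\label{thm:main}
Let $(a_{il})$ be $\mathbf A_N$, $\mathbf B_N$, $\mathbf C_N$ or $\mathbf G_2$.
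Let $\Sigma$ be $k$-symmetric with $k>\alpha_N/2$, let $V_1,\dots,V_N$ be
$\fR_k$-invariant, and let $\xi_1,\dots,\xi_m\in\Sigma_0$ be distinct. For every
small $\eps>0$, the system \eqref{eq:toda} has a solution
$\bu_\eps=(u_{1,\eps},\dots,u_{N,\eps})$ with parameters $\rho^\eps$ such that,
as $\eps\to0$:
\begin{itemize}
\item[i)] the set of blow-up points of $\bu_\eps$ is $\{\xi_1,\dots,\xi_m\}$;
\item[ii)] $\rho^\eps\to(2\pi m\alpha_1,\dots,2\pi m\alpha_N)$;
\item[iii)] for each $i$, with $\delta_{\xi_j}$ the Dirac mass at $\xi_j$,
\[
\rho_i^\eps\frac{V_ie^{u_{i,\eps}}}{\int_\Sigma V_ie^{u_{i,\eps}}\,dv_g}\,dv_g
\ \stackrel{*}{\rightharpoonup}\ 2\pi\alpha_i\sum_{j=1}^m\delta_{\xi_j}.
\]
\end{itemize}
\end{theorem}

Our argument uses only the signs of the off-diagonal entries, so we carry it out
in the following form.

\begin{theorem}\label{thm:general}
Let $(a_{il})$ be a real matrix with $a_{ii}=2$ and $a_{il}\le0$ for $l\ne i$.
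Let $k\ge3$ satisfy $\alpha_i/2\notin k\Z$ for all $i$. Let $s_1>\dots>s_N>0$
satisfy
\begin{equation}\label{eq:b}
b_i:=\alpha_is_i+\sum_{l>i}a_{il}\alpha_ls_l>0,\qquad i=1,\dots,N.
\end{equation}
Then the conclusion of Theorem~\ref{thm:main} holds for every $k$-symmetric
$\Sigma$, all $\fR_k$-invariant $V_i$ and all distinct
$\xi_1,\dots,\xi_m\in\Sigma_0$, with
$\rho_i^\eps=\eps^{b_i}\int_\Sigma V_ie^{u_{i,\eps}}dv_g$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} follows by taking $b_1=\dots=b_N=1$, which is the
normalization of \cite{HZ}. Condition \eqref{eq:b} can always be met by
$s_i=\tau^i$ with $\tau>0$ small. Hence Theorem~\ref{thm:general} covers all
Cartan matrices, an extension that is anticipated in \cite{HZ}. It also allows
some smaller symmetry groups, such as $k=3$ for $\mathbf G_2$.
\end{remark}

The proof in \cite{HZ}, like those in \cite{GP,MPW}, perturbs a sum of projected
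bubbles in $H^1$. It has two long parts. One inverts an $\eps$-dependent
linearized system, with a loss of $|\log\eps|$, by a contradiction argument in
four steps. The other estimates each component on each annulus of the tower, with
rates that overcome this loss. We dispense with both, as follows.
\begin{itemize}
\item The unknowns are the densities of the $Nm$ bubbles, each at its own scale.
They lie in a space that does not depend on $\eps$.
\item The scales are not fixed in advance. They solve a triangular linear system
whose coefficients are given by the masses of the unknown densities. This cancels
all terms of order $\log\eps$ exactly, on a whole ball of unknowns.
\item A convexity argument gives one majorant for all the densities. Dominated
convergence then shows that the problem has a limit at $\eps=0$. The limit is a
triangular system of Liouville equations in which $\Sigma$ and $V_i$ do not
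appear.
\end{itemize}
Being qualitative, the method does not reproduce the rate and the local
uniqueness of the remainder in \cite[Proposition~4.4]{HZ}. Neither is part of
Theorem~\ref{thm:main}.

Several ingredients have earlier sources. The profiles, the exponents
\eqref{eq:alpha} and the leading order balance between the scales come from
\cite{GP,MPW,HZ}. Lemma~\ref{lem:kernel} is a variant of the nondegeneracy
results of Baraket and Pacard \cite{BP} and of del Pino, Esposito and Musso
\cite{DEM}, and we prove it by the usual separation of variables. Rescaling each
concentrated piece to obtain a regular perturbation problem is a known device for
vortices \cite{HM,LWaZ}. The nearly piecewise linear dependence of
$u_i+2\log|z|$ on $\log|z|$ is familiar from blow-up analysis \cite{LWZ,Nie2}.
None of the results of these papers is used below. We rely only on basic
functional analysis, linear elliptic theory for the Neumann problem, and
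Schauder's theorem: a continuous map of a closed ball of a Banach space into a
compact subset of that ball has a fixed point.

\subsection*{Notations}
The indices $i,l\in\{1,\dots,N\}$ label components, and $j\in\{1,\dots,m\}$
labels points. We identify $\R^2$ with $\mathbb C$ and write
$\la y\ra=(1+|y|^2)^{1/2}$. Weak convergence is denoted by $\rightharpoonup$.
Constants $C$ depend neither on $\eps$ nor on the unknowns. From now on the
hypotheses of Theorem~\ref{thm:general} are in force, so that $\alpha_i\ge2$. We
fix $\gamma$ and $p$ with
\begin{equation}\label{eq:gamma}
\gamma=\min\Big\{1,\frac{b_1}{2s_1},\dots,\frac{b_N}{2s_N}\Big\},
\qquad 1<p<\frac2{2-\gamma},
\end{equation}
and let $p'$ be the exponent conjugate to $p$.

\medskip
Section~\ref{sec:2} introduces the unknowns and the scales. Section~\ref{sec:3}
treats the problem at $\eps=0$, and Section~\ref{sec:4} solves it for small
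$\eps>0$. The theorems are deduced in Section~\ref{sec:5}. The majorant is
established in Appendix~\ref{app}.

\section{Preliminary}\label{sec:2}

\subsection{Isothermal coordinates and Green functions}

Since $k\ge3$, the only two-dimensional subspace of $\R^3$ preserved by $\fR_k$
is horizontal. So $\fR_k$ acts on $T_{\xi_j}\Sigma$ as a rotation through
$2\pi/k$. In particular $\xi_j\notin\partial\Sigma$, because at a boundary point
the normal $\nu_g$ would be fixed. In an isothermal coordinate $\zeta$ centered
at $\xi_j$, the map $\fR_k$ is holomorphic, with derivative
$\omega=e^{\pm2\pi\mathrm i/k}$ at $0$. Then
$z_j=\frac1k\sum_{n=0}^{k-1}\omega^{-n}\zeta\circ\fR_k^n$ is again an isothermal
coordinate near $\xi_j$, and $z_j\circ\fR_k=\omega z_j$. After multiplying $z_j$
by a large constant, we may assume that the discs $\{|z_j|<3\}$ are defined,
pairwise disjoint and interior. We write
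\[
dv_g=e^{\varphi_j}dz_j,\qquad D_j=\{|z_j|<1\},\qquad
\Sigma'=\Sigma\setminus\bigcup_jD_j,
\]
where $dz_j$ is Lebesgue measure, and we regard functions on $D_j$ as functions
of $z_j$. Let $\chi_j$ be a smooth radial function with compact support in
$\{|z_j|<3\}$ that equals $1$ on $\{|z_j|\le2\}$.

Let $G$ be the Neumann Green function. Thus, for $F\in L^p(\Sigma)$, the function
$u=\int_\Sigma G(\cdot,x')F(x')\,dv_g(x')$ is the solution with mean zero of
\[
-\Delta_gu=F-\int_\Sigma F\,dv_g,\qquad\partial_{\nu_g}u=0 .
\]
The map $F\mapsto u$ is bounded into $W^{2,p}(\Sigma)$, hence compact into
$C(\Sigma)$, and it commutes with $\fR_k$. The regular part
\begin{equation}\label{eq:H}
H_j(x,z)=G\big(x,z_j^{-1}(z)\big)+\frac{\chi_j(x)}{2\pi}\log|z_j(x)-z|
\end{equation}
is continuous on $\Sigma\times\{|z|\le1\}$. Indeed, $H_j(\cdot,z)$ satisfies the
Neumann condition, and its mean and its (smooth) Laplacian depend continuously on
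$z$.

\subsection{Densities and their potentials}

We view $S=\R^2\cup\{\infty\}$ as the round sphere of diameter $1$, with area
element $dS=\la y\ra^{-4}dy$. Let $X$ be the space of real functions on $\R^2$
that are invariant under rotation through $2\pi/k$ and satisfy
\[
\|f\|_X:=\big\|\la y\ra^4f\big\|_{L^p(dS)}<\infty .
\]
It is reflexive and embeds in $L^1(\R^2)$. Since $(2-\gamma)p<2$, it contains
\[
M(y):=|y|^{-2}e^{-\gamma|\log|y||}.
\]
For $f\in X$ we define the normalized mass and the potential
\[
\mu(f)=\frac1{2\pi}\int_{\R^2}f\,dy,\qquad
\Gamma f(y)=-\frac1{2\pi}\int_{\R^2}\log|y-y'|\,f(y')\,dy' .
\]

\begin{lemma}\label{lem:K}
We have $\Gamma f=Kf-\mu(f)\log\la y\ra$, where $K:X\to C(S)$ is a compact linear
operator and $Kf(\infty)=0$.
\end{lemma}

\begin{proof}
The chordal distance on $S$ is $d(y,y')=|y-y'|/(\la y\ra\la y'\ra)$, with
$d(\infty,y')=1/\la y'\ra$. So the identity holds with
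\[
Kf(y)=\frac1{2\pi}\int_{\R^2}\log\frac{d(\infty,y')}{d(y,y')}\,f(y')\,dy' .
\]
The functions $\log d(y,\cdot)$ are rotations of a single element of
$L^{p'}(dS)$, so they depend continuously on $y\in S$ in that space. H\"older's
inequality and the Arzel\`a--Ascoli theorem finish the proof.
\end{proof}

The $i$-th bubble has density
\[
f_i^*(y)=\frac{\alpha_i^2|y|^{\alpha_i-2}}{(1+|y|^{\alpha_i})^2}
=\Delta\log(1+|y|^{\alpha_i}),\qquad\mu(f_i^*)=\alpha_i .
\]
The function $\Gamma f_i^*+\log(1+|y|^{\alpha_i})$ is harmonic, and it vanishes
at infinity by Lemma~\ref{lem:K}. It is therefore zero, which gives
\begin{equation}\label{eq:bubble}
f_i^*=\alpha_i^2|y|^{\alpha_i-2}e^{2\Gamma f_i^*}.
\end{equation}

Let $X_0$ be the space of $\fR_k$-invariant functions in $L^p(\Sigma')$. Our
unknown is
\[
\bff=\big((f_{i0}),(f_{ij})\big)\in\cX:=X_0^N\times X^{Nm}.
\]
Here $f_{i0}$ will be the $i$-th density on $\Sigma'$, and $f_{ij}$ will be the
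$i$-th density on $D_j$, seen at a scale $\delta_{ij}$. We abbreviate
$\mu_{ij}=\mu(f_{ij})$. Let $\bff^*$ be the point with $f_{i0}=0$ and
$f_{ij}=f_i^*$. Let $\cB\subset\cX$ be the closed ball about $\bff^*$ of a small
radius $r_0$, fixed in Lemmas~\ref{lem:scales} and~\ref{lem:limit}.

For $x\in\Sigma$, $\bff\in\cB$ and $\bd=(\delta_{lj})\in[0,1]^{Nm}$, put
\[
w_i(x;\bff,\bd)=\sum_la_{il}\Big(\int_{\Sigma'}G(x,\cdot)f_{l0}\,dv_g
+\sum_j\int_{\{\delta_{lj}|y|<1\}}H_j(x,\delta_{lj}y)f_{lj}(y)\,dy\Big).
\]
Then $|w_i|\le C$, and
\begin{equation}\label{eq:w}
w_i(x^n;\bff^n,\bd^n)\to w_i(x;\bff,\bd)\quad
\text{if }x^n\to x,\ \bff^n\rightharpoonup\bff,\ \bd^n\to\bd .
\end{equation}
For the first integral this follows from the compactness of the Green operator.
In the others, the kernels are uniformly bounded and converge almost everywhere,
so they converge in $L^{p'}(dS)$.

When all $\delta_{lj}$ are positive, we define the continuous $\fR_k$-invariant
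functions
\begin{equation}\label{eq:u}
u_i=w_i(\cdot\,;\bff,\bd)+\sum_{l,j}a_{il}\,\chi_j\,P_{lj}(z_j),\qquad
P_{lj}(z)=-\frac1{2\pi}\int_{\R^2}\log|z-\delta_{lj}y|\,f_{lj}(y)\,dy .
\end{equation}
By Lemma~\ref{lem:K},
\begin{equation}\label{eq:P}
P_{lj}(z)=\Gamma f_{lj}\Big(\frac z{\delta_{lj}}\Big)-\mu_{lj}\log\delta_{lj}
=Kf_{lj}\Big(\frac z{\delta_{lj}}\Big)
-\frac{\mu_{lj}}2\log\big(\delta_{lj}^2+|z|^2\big).
\end{equation}
In particular, uniformly in $\bff$ and $\bd$,
\begin{equation}\label{eq:outer}
u_i\text{ is bounded on each compact subset of }
\Sigma\setminus\{\xi_1,\dots,\xi_m\}.
\end{equation}
If every $f_{lj}$ vanishes for $\delta_{lj}|y|\ge1$, then \eqref{eq:H} and a
change of variables give
\begin{equation}\label{eq:green}
u_i=\sum_la_{il}\int_\Sigma G(\cdot,x')F_l(x')\,dv_g(x'),\qquad
F_l=\begin{cases}
f_{l0}&\text{on }\Sigma',\\
e^{-\varphi_j}\delta_{lj}^{-2}f_{lj}(z_j/\delta_{lj})&\text{on }D_j .
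\end{cases}
\end{equation}

\subsection{Concentration scales}

On $D_j$ let $q_{ij}(z;\bff,\bd)=\log V_i(z)+\varphi_j(z)+w_i(z;\bff,\bd)$, and
set
\[
c_{ij}(\bff)=q_{ij}(0;\bff,0)-2\log\alpha_i+\sum_{l>i}a_{il}\,\Gamma f_{lj}(0).
\]
By Lemma~\ref{lem:K} and \eqref{eq:w}, the functions $\mu_{ij}$ and $c_{ij}$ are
bounded and weakly sequentially continuous on $\cB$. We define
$\delta_{ij}=\delta_{ij}(\eps,\bff)=e^{t_{ij}}$ by the triangular linear system
\begin{equation}\label{eq:scales}
\Big(\sum_{l\le i}a_{il}\mu_{lj}-2\Big)t_{ij}+\sum_{l>i}a_{il}\mu_{lj}\,t_{lj}
=b_i\log\eps+c_{ij}(\bff).
\end{equation}

\begin{lemma}\label{lem:scales}
There is $\kappa>0$ such that, if $r_0$ and $\eps_0$ are small, then for
$\bff\in\cB$ and $0<\eps\le\eps_0$ all $\mu_{ij}$ are positive,
\eqref{eq:scales} has a unique solution, and
\begin{equation}\label{eq:sep}
\eps^{2s_i}\le\delta_{ij}\le\eps^\kappa\delta_{i+1,j},
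\qquad\text{where }\delta_{N+1,j}:=1 .
\end{equation}
\end{lemma}

\begin{proof}
Put $s_{N+1}=0$ and $3\kappa=\min_i(s_i-s_{i+1})$. Divide \eqref{eq:scales} by
$\log\eps$. As $r_0,\eps_0\to0$, we have $\mu_{lj}\to\alpha_l$ and
$c_{ij}/\log\eps\to0$ uniformly. By \eqref{eq:alpha}, the diagonal coefficients
tend to $\alpha_i\ne0$. By \eqref{eq:b}, the limiting system is solved by
$(s_i)$. So $|t_{ij}/\log\eps-s_i|\le\kappa$ for small $r_0$ and $\eps_0$, and
\eqref{eq:sep} follows.
\end{proof}

\section{The limiting linearized operator}\label{sec:3}

The problem at $\eps=0$ will be $\bff=\cT_0(\bff)$, where
\begin{equation}\label{eq:T0}
\cT_0(\bff)_{i0}=0,\qquad
\cT_0(\bff)_{ij}=\alpha_i^2\,|y|^{-\sum_{l<i}a_{il}\mu_{lj}}\,e^{2\Gamma f_{ij}}.
\end{equation}
By \eqref{eq:alpha} and \eqref{eq:bubble},
\[
\cT_0(\bff^*+\bh)_{ij}=f_i^*\,e^{\ell_{ij}\bh},\qquad
\ell_{ij}\bh:=2\Gamma h_{ij}-\sum_{l<i}a_{il}\,\mu(h_{lj})\log|y| .
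\]
Thus $\bff^*$ is a fixed point, and the linearization of $\cT_0$ there is
\[
(\cL\bh)_{i0}=0,\qquad(\cL\bh)_{ij}=f_i^*\,\ell_{ij}\bh .
\]
The symmetry is needed only for the next lemma. Dilations of the bubble do not
produce a kernel, because $\Gamma$ fixes the additive constant at infinity.

\begin{lemma}\label{lem:kernel}
If $h\in X$ and $h=2f_i^*\,\Gamma h$, then $h=0$.
\end{lemma}

\begin{proof}
The function $\phi=\Gamma h$ is continuous on $\R^2$ and solves
$-\Delta\phi=2f_i^*\phi$. Put $\beta=\alpha_i/2$. For $n\ge0$, the Fourier
coefficient
$\phi_n(t)=\frac1{2\pi}\int_0^{2\pi}\phi(e^{t+\mathrm i\theta})
e^{-\mathrm in\theta}d\theta$ is bounded as $t\to-\infty$ and solves
\[
\phi_n''=\Big(n^2-\frac{2\beta^2}{\cosh^2\beta t}\Big)\phi_n .
\]
One solution of this equation is $Z_n(t)=e^{nt}(n-\beta\tanh\beta t)$. As
$t\to-\infty$ we have $Z_n\sim(n+\beta)e^{nt}$, so the second solution
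$Z_n\int Z_n^{-2}dt$ is unbounded there. Hence $\phi_n=c_nZ_n$ for a constant
$c_n$.

By symmetry, $\phi_n=0$ unless $n\in k\Z$. For $n\in k\Z$ we have $n\ne\beta$,
and $Z_n\sim(n-\beta)e^{nt}$ as $t\to+\infty$. On the other hand,
Lemma~\ref{lem:K} gives $\phi=-\mu(h)\log|y|+o(1)$ at infinity. If $n>0$, then
$\phi_n\to0$, so $c_n=0$. If $n=0$, then $-\mu(h)t+o(1)=\phi_0(t)\to-\beta c_0$,
so $\mu(h)=0$ and $c_0=0$. As $\phi$ is real, it vanishes, and so does $h$.
\end{proof}

\begin{lemma}\label{lem:limit}
The operator $\cL$ is compact on $\cX$, and $I-\cL$ is invertible. If $r_0$ is
small, then for $\|\bh\|\le r_0$ we have $0\le\cT_0(\bff^*+\bh)_{ij}\le CM$ and
\begin{equation}\label{eq:taylor}
\|\cT_0(\bff^*+\bh)-\bff^*-\cL\bh\|\le C\|\bh\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda=1+|\log|y||$. Lemma~\ref{lem:K} gives
$|\ell_{ij}\bh|\le C_1\|\bh\|\Lambda$, and we require $C_1r_0\le1/2$. Since
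$f_i^*\le\alpha_i^2|y|^{-2}e^{-2|\log|y||}$ and $\gamma\le1$, we have
$f_i^*\Lambda^2e^{\Lambda/2}\le CM$. Both bounds follow, the second from
$|e^a-1-a|\le a^2e^{|a|}$.

If $\bh^n\rightharpoonup0$, then $\ell_{ij}\bh^n\to0$ at each $y\neq0$, and
$|(\cL\bh^n)_{ij}|\le CM$. By dominated convergence $\cL\bh^n\to0$, so $\cL$ is
compact. Suppose that $\bh=\cL\bh$. Then $h_{i0}=0$. If $h_{lj}=0$ for all $l<i$,
then $h_{ij}=2f_i^*\Gamma h_{ij}$, and $h_{ij}=0$ by Lemma~\ref{lem:kernel}. By
induction $\bh=0$, and the Fredholm alternative shows that $I-\cL$ is invertible.
\end{proof}

\section{Nonlinear problem}\label{sec:4}

Let $0<\eps\le\eps_0$ and $\bff\in\cB$. Take $\bd=\bd(\eps,\bff)$ from
\eqref{eq:scales}, and then $u_i$ from \eqref{eq:u}. We define $\cT_\eps(\bff)$
by cutting the density $\eps^{b_i}V_ie^{u_i}$ into pieces and rescaling them:
\begin{equation}\label{eq:T}
\begin{aligned}
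\cT_\eps(\bff)_{i0}&=\eps^{b_i}V_ie^{u_i}\big|_{\Sigma'},\\
\cT_\eps(\bff)_{ij}(y)&=
\begin{cases}
\eps^{b_i}\delta_{ij}^2\,\big(V_ie^{\varphi_j+u_i}\big)(\delta_{ij}y)
&\text{if }\delta_{ij}|y|<1,\\
0&\text{otherwise},
\end{cases}
\end{aligned}
\end{equation}
where the second line is read in the chart $z_j$. Lemma~\ref{lem:dom} shows that
\begin{equation}\label{eq:dom}
0\le\cT_\eps(\bff)_{i0}\le C\eps^{b_i},\qquad0\le\cT_\eps(\bff)_{ij}\le CM .
\end{equation}
Since $V_i$, $\varphi_j$ and $u_i$ are invariant, $\cT_\eps$ maps $\cB$ into
$\cX$.

\begin{lemma}\label{lem:cont}
If $\eps_n\to\eps$ in $[0,\eps_0]$ and $\bff^n\rightharpoonup\bff$ in $\cB$, then
$\cT_{\eps_n}(\bff^n)\to\cT_\eps(\bff)$ in norm.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:limit}, the bounds \eqref{eq:dom} also hold at $\eps=0$. So it
is enough to prove convergence almost everywhere. Note that
$\mu(f^n_{lj})\to\mu(f_{lj})$, that $c_{ij}(\bff^n)\to c_{ij}(\bff)$, and that
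$Kf_{lj}^n\to Kf_{lj}$ uniformly on $S$.

If $\eps>0$, then $\bd(\eps_n,\bff^n)\to\bd(\eps,\bff)$ by \eqref{eq:scales}. The
corresponding functions $u_i$ converge uniformly, by \eqref{eq:w} and
\eqref{eq:P}, and the claim follows from \eqref{eq:T}. If all $\eps_n$ are zero,
it follows from \eqref{eq:T0}.

It remains to treat $0<\eps_n\to0$. We insert \eqref{eq:u} into \eqref{eq:T},
using the first form of \eqref{eq:P} for $l\ge i$ and the second for $l<i$. The
unbounded terms in the exponent add up to
\[
b_i\log\eps+2t_{ij}-\sum_{l\le i}a_{il}\mu_{lj}t_{ij}
-\sum_{l>i}a_{il}\mu_{lj}t_{lj},
\]
which equals $-c_{ij}(\bff)$ by \eqref{eq:scales}. So, for any
$\eps\in(0,\eps_0]$, $\bff\in\cB$ and $\delta_{ij}|y|<1$, we have the identity
\begin{equation}\label{eq:exact}
\cT_\eps(\bff)_{ij}(y)=\alpha_i^2\,e^{2\Gamma f_{ij}(y)+\Theta_{ij}(y)}
\prod_{l<i}\Big(|y|^2+\frac{\delta_{lj}^2}{\delta_{ij}^2}\Big)^{-a_{il}\mu_{lj}/2},
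\end{equation}
where
\begin{align*}
\Theta_{ij}(y)={}&\big[q_{ij}(\delta_{ij}y;\bff,\bd)-q_{ij}(0;\bff,0)\big]
+\sum_{l<i}a_{il}\,Kf_{lj}\Big(\frac{\delta_{ij}}{\delta_{lj}}y\Big)\\
&+\sum_{l>i}a_{il}\Big[\Gamma f_{lj}\Big(\frac{\delta_{ij}}{\delta_{lj}}y\Big)
-\Gamma f_{lj}(0)\Big].
\end{align*}
Fix $y\ne0$ and apply this to $(\eps_n,\bff^n)$. By \eqref{eq:sep}, $\bd\to0$,
and $\delta_{ij}/\delta_{lj}$ tends to $\infty$ for $l<i$ and to $0$ for $l>i$.
The first bracket in $\Theta_{ij}(y)$ tends to $0$ by \eqref{eq:w}. The two sums
tend to $0$ because $Kf^n_{lj}$ converges uniformly to a continuous function on
$S$ that vanishes at $\infty$. Hence \eqref{eq:exact} converges to
\eqref{eq:T0}.
\end{proof}

\begin{proposition}\label{prop:fixed}
For every small $\eps>0$ the map $\cT_\eps$ has a fixed point $\bff^\eps\in\cB$,
and $\bff^\eps\to\bff^*$ in $\cX$ as $\eps\to0$.
\end{proposition}

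\begin{proof}
The ball $\cB$ is weakly sequentially compact. So Lemma~\ref{lem:cont} shows that
each $\cT_\eps$ is continuous with compact image, and that
\[
\eta(\eps):=\sup_{\bff\in\cB}\|\cT_\eps(\bff)-\cT_0(\bff)\|\to0
\qquad\text{as }\eps\to0 .
\]
Indeed, if $\eps_n\to0$ and $\bff^n\rightharpoonup\bff$, then
$\cT_{\eps_n}(\bff^n)$ and $\cT_0(\bff^n)$ have the same limit.

The point $\bff^*+\bh$ is fixed by $\cT_\eps$ exactly when $\bh$ is fixed by the
continuous compact map
\[
\Phi_\eps(\bh)=(I-\cL)^{-1}\big(\cT_\eps(\bff^*+\bh)-\bff^*-\cL\bh\big).
\]
By \eqref{eq:taylor}, $\|\Phi_\eps(\bh)\|\le C_0\big(\eta(\eps)+\|\bh\|^2\big)$
for $\|\bh\|\le r_0$. Let $r=2C_0\eta(\eps)$. For small $\eps$ we have $r\le r_0$
and $C_0r\le1/2$, so $\Phi_\eps$ maps the ball $\{\|\bh\|\le r\}$ into itself.
Schauder's theorem gives a fixed point in that ball.
\end{proof}

\section{Proof of main results}\label{sec:5}

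\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $u_{i,\eps}$ be the functions \eqref{eq:u} given by $\bff^\eps$ and
$\bd(\eps,\bff^\eps)$. Since $\bff^\eps=\cT_\eps(\bff^\eps)$, each $f^\eps_{lj}$
vanishes for $\delta_{lj}|y|\ge1$, and \eqref{eq:green} holds with
$F_l=\eps^{b_l}V_le^{u_{l,\eps}}$. Thus $\bu_\eps$ has mean zero and solves
\eqref{eq:toda} with $\rho_l^\eps=\int_\Sigma F_l\,dv_g$. It is continuous, and
therefore smooth by elliptic regularity.

The measure in iii) is $F_i\,dv_g$. We know that $f_{i0}^\eps\to0$ and
$f_{ij}^\eps\to f_i^*$ in $L^1$, and that $\delta_{ij}\to0$. So for every
$v\in C(\Sigma)$,
\[
\int_\Sigma vF_i\,dv_g=\int_{\Sigma'}vf^\eps_{i0}\,dv_g
+\sum_j\int_{\{\delta_{ij}|y|<1\}}v\big(z_j^{-1}(\delta_{ij}y)\big)
f^\eps_{ij}(y)\,dy\ \longrightarrow\ 2\pi\alpha_i\sum_jv(\xi_j).
\]
This is iii), and the choice $v=1$ gives ii).

For i), we write
\[
u_{i,\eps}-\log\int_\Sigma V_ie^{u_{i,\eps}}dv_g=\log F_i-\log(\rho_i^\eps V_i),
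\]
where the last term is bounded by ii). By \eqref{eq:outer}, $F_i\to0$ locally
uniformly on $\Sigma\setminus\{\xi_1,\dots,\xi_m\}$. By iii), the supremum of
$F_i$ over any neighborhood of $\xi_j$ tends to infinity. So every component
blows up at every $\xi_j$, and nowhere else.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the four types of matrices, $2=\alpha_1<\dots<\alpha_N$ and $\alpha_N\ge4$.
So $k>\alpha_N/2$ gives $k\ge3$ and $0<\alpha_i/2<k$ for all $i$. Define
$s_N,\dots,s_1$ by
\[
\alpha_Ns_N=1,\qquad\alpha_is_i=1+|a_{i,i+1}|\,\alpha_{i+1}s_{i+1}\quad(i<N).
\]
Then \eqref{eq:b} holds with $b_i=1$. Since $\alpha_is_i>\alpha_{i+1}s_{i+1}>0$
and $\alpha_i<\alpha_{i+1}$, we have $s_1>\dots>s_N>0$. Hence
Theorem~\ref{thm:general} applies.
\end{proof}

\appendix
\section{A technical estimate}\label{app}

The proof below uses only Section~\ref{sec:2} and the definition \eqref{eq:T}.

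\begin{lemma}\label{lem:dom}
The bounds \eqref{eq:dom} hold for all $\bff\in\cB$ and $0<\eps\le\eps_0$.
\end{lemma}

\begin{proof}
The first bound follows from \eqref{eq:outer}. For the second, fix $i,j$ and put
$t=\log(\delta_{ij}|y|)$. We may assume that $t<0$. The functions $q_{ij}$ and
$Kf_{lj}$ are uniformly bounded, and $\frac12\log(\delta_{lj}^2+e^{2t})$ differs
from $\max\{t,t_{lj}\}$ by at most $\frac12\log2$. So \eqref{eq:u} and
\eqref{eq:P} give
\[
|y|^2\,\cT_\eps(\bff)_{ij}(y)\le Ce^{\psi(t)},\qquad
\psi(t):=b_i\log\eps+2t-\sum_la_{il}\mu_{lj}\max\{t,t_{lj}\}.
\]
Since $t-t_{ij}=\log|y|$, it suffices to bound
$\Psi(t):=\psi(t)+\gamma|t-t_{ij}|$ from above on $(-\infty,0]$.

For $l\ne i$, the term $-a_{il}\mu_{lj}\max\{t,t_{lj}\}$ is convex and
nondecreasing, because $a_{il}\le0<\mu_{lj}$. The term with $l=i$ is constant to
the left of $t_{ij}$ and linear to the right. As $\gamma\le2$, it follows that
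$\Psi$ is nondecreasing on $(-\infty,t_{ij}]$ and convex on $[t_{ij},0]$. Hence
\[
\Psi(t)\le\max\{\Psi(t_{ij}),\Psi(0)\}\qquad\text{for }t\le0 .
\]
By \eqref{eq:sep}, $t_{1j}<\dots<t_{Nj}<0$. So $\Psi(t_{ij})=-c_{ij}(\bff)\le C$
by \eqref{eq:scales}. Finally, \eqref{eq:sep} and \eqref{eq:gamma} give
\[
\Psi(0)=b_i\log\eps-\gamma t_{ij}\le(b_i-2\gamma s_i)\log\eps\le0 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AW} W. Ao and L. Wang, New concentration phenomena for $SU(3)$ Toda
system, \emph{J. Differential Equations} 256 (2014).

\bibitem{BP} S. Baraket and F. Pacard, Construction of singular limits for a
semilinear elliptic equation in dimension 2, \emph{Calc. Var. Partial
Differential Equations} 6 (1998), 1--38.

\bibitem{BaP} L. Battaglia and A. Pistoia, A unified approach of blow-up
phenomena for two-dimensional singular Liouville systems, \emph{Rev. Mat.
Iberoam.} 34 (2018); arXiv:1607.00427.

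\bibitem{DPR} T. D'Aprile, A. Pistoia and D. Ruiz, Asymmetric blow-up for the
$SU(3)$ Toda system, \emph{J. Funct. Anal.} 271 (2016); arXiv:1411.3482.

\bibitem{DEM} M. del Pino, P. Esposito and M. Musso, Nondegeneracy of entire
solutions of a singular Liouville equation, \emph{Proc. Amer. Math. Soc.} 140
(2012), 581--588.

\bibitem{GP} M. Grossi and A. Pistoia, Multiple blow-up phenomena for the
sinh-Poisson equation, \emph{Arch. Ration. Mech. Anal.} 209 (2013);
arXiv:1210.5719.

\bibitem{HM} T. Hmidi and J. Mateu, Existence of corotating and counter-rotating
vortex pairs for active scalar equations, \emph{Comm. Math. Phys.} 350 (2017);
arXiv:1601.02242.

\bibitem{HZ} Z. Hu and M. Zhu, Blow-up solutions for general Toda systems on
Riemann surfaces, arXiv:2602.04777 (2026).

\bibitem{JLW} J. Jost, C.-S. Lin and G. Wang, Analytic aspects of the Toda
system: II. Bubbling behavior and existence of solutions, \emph{Comm. Pure Appl.
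Math.} 59 (2006); arXiv:math/0505145.

\bibitem{LLWYZ} Y. Lee, H. Li, J. Wei, W. Yang and L. Zhang, The topological
degree of the regular $SU(3)$ Toda system, arXiv:2611.20013 (2026).

\bibitem{LWZ} C.-S. Lin, J. Wei and L. Zhang, Classification of blowup limits for
$SU(3)$ singular Toda systems, \emph{Anal. PDE} 8 (2015); arXiv:1303.4167.

\bibitem{LWaZ} Y. Long, Y. Wang and C. Zeng, Concentrated steady vorticities of
the Euler equation on 2-d domains and their linear stability,
\emph{J. Differential Equations} 266 (2019); arXiv:1809.06425.

\bibitem{MPW} M. Musso, A. Pistoia and J. Wei, New blow-up phenomena for
$SU(n+1)$ Toda system, \emph{J. Differential Equations} 260 (2016);
arXiv:1402.3784.

\bibitem{Nie1} Z. Nie, Blowup masses of Toda systems corresponding to the Weyl
groups, arXiv:2503.12360 (2025).

\bibitem{Nie2} Z. Nie, Weyl chambers, asymptotic expansions, and blowup analysis
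of explicit Toda solutions, arXiv:2610.30767 (2026).

\end{thebibliography}
\end{document}
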